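\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\sd}{\mathsf d}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal regularity for nonlocal double phase equations]{Optimal H\"older regularity for nonlocal double phase equations with VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlocal double phase equations whose principal coefficient is of VMO type and may depend on the solution. The modulating coefficient is $\beta$-H\"older continuous in a generalized sense, where $\beta=0$ means bounded and measurable. For $1<p<q<\infty$ and $0<s,t<1$, we prove that all bounded weak solutions have the optimal H\"older regularity allowed by the right-hand side if and only if
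\[
tq\le sp+\beta+(q-p)\frac{(sp-N)_+}{p-1}.
\]
We also determine which endpoint exponents are attained.

\medskip\noindent\textbf{Key words:} Nonlocal double phase operators, VMO coefficients, optimal H\"older regularity, counterexamples.

\medskip\noindent\textit{2020 Mathematics Subject Classification:} 35B65, 35J60, 35R11.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the interior regularity of solutions to
\begin{equation}\label{P}
\mathcal L_{a(\cdot,u),b}\,u=f\quad\text{in }\Omega.\tag{$\mathcal P$}
\end{equation}
Here $\Omega\subset\R^N$ is bounded and open, $N\ge1$, and, with $J_\ell(\tau)=|\tau|^{\ell-2}\tau$,
\[
\mathcal L_{a(\cdot,u),b}\,u(x)=2\,\mathrm{P.V.}\!\int_{\R^N}\!\Big(a(x,y,u(x),u(y))\frac{J_p(u(x)-u(y))}{|x-y|^{N+sp}}+b(x,y)\frac{J_q(u(x)-u(y))}{|x-y|^{N+tq}}\Big)dy.
\]
Throughout, $1<p\le q<\infty$ and $0<s,t<1$. The datum $f$ lies in the Marcinkiewicz space $L^{\gamma,\infty}_{\rm loc}(\Omega)\supset L^\gamma_{\rm loc}(\Omega)$, where $\max\{1,N/(sp)\}<\gamma<\infty$. We put
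\[
\Theta=\frac{sp-N/\gamma}{p-1},\qquad \sigma=\frac{(sp-N)_+}{p-1},\qquad p^*_s=\frac{Np}{N-sp}\quad(p_s^*=\infty\text{ if }sp\ge N).
\]

Our starting point is a theorem of Byun, Kim and Kumar \cite[Theorem 1.2]{BKK}. It states that if $a$ and $b$ are VMO, $f\in L^\gamma_{\rm loc}$ and $2\le p\le q<\min\{p^*_s,sp/t\}$, then solutions are locally $\alpha$-H\"older continuous for
\[
\alpha<\min\Big\{\Theta,\frac{tq}{q-1},1\Big\}.
\]
Our aim is to find the optimal exponent and the exact range of parameters in which it is reached.

We first review the case $b\equiv0$. H\"older continuity for measurable kernels is due to Di Castro, Kuusi and Palatucci \cite{DKP}. For constant $a$, all exponents below $\min\{\Theta,1\}$ were reached by Brasco, Lindgren and Schikorra \cite{BLS} for $p\ge2$ and by Garain and Lindgren \cite{GL} for $p<2$. Biswas and Topp \cite{BT} obtained the endpoint $\min\{1,sp/(p-1)\}$ for bounded $f$ when $sp\ne p-1$. Nowak \cite{Now} treated linear equations whose kernel is close to a translation invariant one. For coefficients with small mean oscillation, the exponent $\Theta<1$ was obtained by Diening and Nowak \cite{DN} for $p\ge2$ and by Sen and Sk \cite{SS} for $p<2$.

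Nonlocal double phase equations were introduced by De Filippis and Palatucci \cite{DP}, following the local theory \cite{CM,BCM}. For $tq\le sp$, explicit exponents are found in \cite{GKS,BKK} and, for viscosity solutions with regular coefficients, in \cite{BT,BS}. Less is known when $tq>sp$. Byun, Ok and Song \cite{BOS} proved H\"older continuity with a small exponent when $f=0$, $b\in C^{0,\beta}$ and $tq\le sp+\beta$. In that range, Fang and Zhang \cite{FZ} obtained higher H\"older, Lipschitz and gradient estimates for viscosity solutions, assuming $p\ge2$, $a\equiv1$, $f=0$ and a translation invariant $b$. In the opposite direction, Balci \cite{Bal} constructed Lavrentiev gaps when $tq>sp+\beta+\sigma(q-p)$, and pointed out that regularity results for $sp>N$ were missing. For local functionals with $p>N$, H\"ast\"o and Ok \cite{HO} recently proved optimal approximation results. They too exploit a H\"older exponent above the one given by the Sobolev embedding.

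To state our assumptions, let $g^+(B)$ and $g^-(B)$ be the essential supremum and infimum of $g(x,y)$ over $B\times B$. For a ball $B$ of radius $r$ let
\[
\mathcal O(g;B)=\sup_{|h|\le r}\fint_{B}\fint_{B}|g(x+h,y+h)-g(x,y)|\,dx\,dy .
\]
We call $B$ admissible if the concentric ball $2B$ lies in $\Omega$. Given $\Lambda\ge1$ and $\beta\ge0$, we assume:
\begin{itemize}
\item[(A1)] $a$ and $b$ are measurable, $a(x,y,w,z)=a(y,x,z,w)$, $b(x,y)=b(y,x)$, $\Lambda^{-1}\le a\le\Lambda$ and $0\le b\le\Lambda$;
\item[(A2)] $a$ is uniformly continuous in $(w,z)$ on bounded sets, uniformly with respect to $(x,y)$;
\item[(A3)] for each $w\in\R$, $\mathcal O(a(\cdot,\cdot,w,w);B)\to0$ uniformly as the radius of the admissible ball $B$ tends to $0$;
\item[(A4)] for each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all admissible balls $B$ of radius $r$,
\[
b^+(B)\le\Lambda\big(b^-(B)+r^\beta\big),\qquad \mathcal O(b;B)\le\varepsilon\,b^+(B)+C_\varepsilon r^\beta .
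\]
\end{itemize}
Since $\mathcal O(g;B)$ is bounded by a multiple of the mean oscillation of $g$ on $2B\times2B$, condition (A3) is weaker than the VMO assumption of \cite{BKK}. Condition (A4) is void for $\beta=0$. For a suitable $\Lambda$, it holds if $b\in C^{0,\beta}$ with $\beta\le1$, or if $b^{1/\beta}$ is Lipschitz with any $\beta>0$. It is preserved under multiplication by a VMO function lying between two positive constants. Its first inequality is modelled on the class used in \cite{BCDM}.

The proof is a blow-up argument in the tradition of \cite{Sim,Ser}. We rescale at a pair of points that maximizes a H\"older quotient. The limit then attains its modulus of continuity, and a short touching argument shows that this is impossible. That argument borrows from the Ishii--Lions method as used in \cite{BT} and from the passage from weak to viscosity solutions in \cite{KKL}. Weak$^*$ convergence of the coefficients suffices to pass to the limit, so no self-improving property is needed. For $sp>N$, the extra range comes from a bound on the flux through the level sets of $u$.

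We write $Dv=v(x)-v(y)$, $d\mu_1=|x-y|^{-N-sp}dx\,dy$ and $d\mu_2=|x-y|^{-N-tq}dx\,dy$, and set
\[
\mathcal E(v;E)=\frac1p\iint_{E\times E}|Dv|^p\,d\mu_1+\frac1q\iint_{E\times E}b\,|Dv|^q\,d\mu_2 .
\]

\begin{Definition}[Local weak solution]
Let $u\in L^p_{\rm loc}(\Omega)$ satisfy $\mathcal E(u;\Omega')<\infty$ for all $\Omega'\Subset\Omega$, and
\begin{equation}\label{tails}
\int_{\R^N}\frac{|u(y)|^{p-1}}{(1+|y|)^{N+sp}}\,dy+\sup_{x\in\R^N}\int_{\R^N}\frac{b(x,y)|u(y)|^{q-1}}{(1+|y|)^{N+tq}}\,dy<\infty .
\end{equation}
We call $u$ a local weak solution of \eqref{P} if
\[
\iint a(x,y,u(x),u(y))J_p(Du)D\phi\,d\mu_1+\iint b\,J_q(Du)D\phi\,d\mu_2=\int f\phi\,dx
\]
for every bounded $\phi$ with compact support in $\Omega$ and $\mathcal E(\phi;\R^N)<\infty$.
\end{Definition}

The solutions considered in \cite{BKK} are of this kind. Our main result is the following.

\begin{Theorem}\label{T1}
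Assume (A1)--(A4) and
\begin{equation}\label{gap}
tq\le sp+\beta+\sigma(q-p),
\end{equation}
with strict inequality if $p=q$. Let $u$ be a locally bounded local weak solution of \eqref{P}. Then
\[
u\in C^{0,\alpha}_{\rm loc}(\Omega)\quad\text{for every }\alpha\in(0,1)\text{ with }\alpha\le\Theta .
\]
Local boundedness is automatic if $q\le p^*_s$.
\end{Theorem}

The next two theorems show that neither the range nor the exponents can be improved.

\begin{Theorem}\label{T2}
Suppose that $tq>sp+\beta+\sigma(q-p)$, and let $\alpha\in(\sigma,1)$. There are a bounded open set $\Omega$, a continuous coefficient $b$ satisfying (A1) and (A4), and a bounded local weak solution $u\notin C^{0,\alpha}_{\rm loc}(\Omega)$ of \eqref{P} with $a\equiv1$ and $f=0$. If $0<\beta\le1$, then $b\in C^{0,\beta}$. If $sp<N$, then $u$ can be taken discontinuous on a set of Hausdorff dimension arbitrarily close to $N-sp$.
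\end{Theorem}

\begin{Theorem}\label{T3}
Let $\alpha=\min\{1,sp/(p-1)\}$. There are a uniformly continuous symmetric coefficient $a=a(x,y)$ with $\frac12\le a\le\frac32$, a ball $\Omega$, and a bounded local weak solution $u\notin C^{0,\alpha}_{\rm loc}(\Omega)$ of \eqref{P} with $b\equiv0$ and $f=0$.
\end{Theorem}

\begin{Remark}
Already with $\beta=0$, Theorem \ref{T1} contains \cite[Theorem 1.2]{BKK}. It removes the bound $tq/(q-1)$, the VMO assumption on $b$ and the restriction $p\ge2$, and it attains $\Theta$ when $\Theta<1$. In that case $\Theta$ cannot be exceeded, by \cite[Example 1.5]{BLS} and \cite{GL}. For bounded $f$ we obtain every $\alpha<\min\{1,sp/(p-1)\}$, and Theorem \ref{T3} excludes the endpoint. Since $\sigma<\min\{1,\Theta\}$, Theorem \ref{T2} shows that \eqref{gap} is necessary and sufficient when $p<q$. For $sp>N$ the threshold lies strictly beyond the one suggested by Morrey's embedding, because $\sigma>s-N/p$.
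\end{Remark}

\begin{Remark}
Two matters are left open. We do not determine the optimal condition for local boundedness when $q>p^*_s$. In the case $p=q$, $tq=sp+\beta$, which includes equations with arbitrary measurable coefficients, we obtain only some H\"older exponent (Lemma \ref{osc}).
\end{Remark}

Section 2 fixes notation and collects basic estimates. Section 3 contains the oscillation estimates, and Theorem \ref{T1} is proved in Section 4. Theorems \ref{T2} and \ref{T3} are proved in Section 5, and local boundedness in the appendix.

\section{Preliminaries}
\subsection{Notation}
Balls $B_r$ are centered at the origin, $(v)_B$ is the mean of $v$ over $B$, and $\ell'=\ell/(\ell-1)$. Suprema, infima and oscillations are essential ones. For a solution $u$ we set $A(x,y)=a(x,y,u(x),u(y))$ and
\[
K_u(x,y)=A(x,y)\frac{J_p(Du)}{|x-y|^{N+sp}}+b(x,y)\frac{J_q(Du)}{|x-y|^{N+tq}} .
\]
This kernel is antisymmetric and has the sign of $Du$. The equation reads $\iint K_uD\phi\,dx\,dy=\int f\phi\,dx$, and we usually omit $dx\,dy$. With $A$ kept fixed, $-u$ and $u-\text{const}$ solve equations of the same form.

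We use freely the fractional Sobolev, Morrey and compact embeddings, and the bound $\|f\|_{L^m(E)}\le c|E|^{1/m-1/\gamma}$ for $1\le m<\gamma$ and $E$ in a fixed compact subset of $\Omega$. We also use the standard fact that if $Y_{i+1}\le cC^iY_i^{1+\epsilon}$ with $\epsilon>0$ and $Y_0$ is small in terms of $c,C,\epsilon$, then $Y_i\to0$.

\subsection{Two basic estimates}
The first estimate uses only that $A$ and $b$ are symmetric, nonnegative and locally bounded.

\begin{Lemma}\label{cacc}
Let $u$ be a locally bounded solution, $B\Subset\Omega$ a ball, $\psi\in C_c^\infty(B)$ with $0\le\psi\le1$, and $w=(u-k)_+$. Let $\overline w$ and $\underline w$ be the larger and the smaller of $w(x),w(y)$. Then, with $c=c(p,q)$,
\begin{align*}
\iint_{B\times B}\min\{\psi(x),\psi(y)\}^q|K_u||Dw|
&\le c\iint_{B\times B}\big(A\,\overline w^{\,p-1}\underline w\,|D\psi|^pd\mu_1+b\,\overline w^{\,q-1}\underline w\,|D\psi|^qd\mu_2\big)\\
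&\quad+c\int_Bw\psi^q\Big(|f|+\int_{\{y\notin B:\,u(y)>u(x)\}}|K_u|\,dy\Big)dx .
\end{align*}
\end{Lemma}
\begin{proof}
Test with $\psi^qw$. Pairs with one point outside $B$ give the last integral. Let $x,y\in B$ with $u(x)\ge u(y)$, let $\ell\in\{p,q\}$, and write
\[
D(\psi^qw)=\psi(x)^qDw+w(y)D(\psi^q).
\]
The last term is nonnegative unless $w(y)>0$ and $\psi(x)<\psi(y)$. In that case $Du=Dw\le\overline w$ and $|D(\psi^q)|\le c\psi(x)^{q-1}|D\psi|+c|D\psi|^q$. Since $(q-1)\ell'\ge q\ge\ell$, Young's inequality gives, in all cases,
\[
J_\ell(Du)D(\psi^qw)\ge\tfrac12\psi(x)^q|Du|^{\ell-1}|Dw|-c\,\overline w^{\,\ell-1}\underline w\,|D\psi|^\ell .\qedhere
\]
\end{proof}

The second estimate is known, see \cite{KKL}.

\begin{Lemma}\label{pv}
Let $\ell>1$, $0<\varsigma<1$ and $0<\rho'<\rho\le1$. Let $\kappa$ be bounded and even, and let $\varphi\in C^2(\overline{B_\rho(x)})$ with $\nabla\varphi(x)\neq0$. Then
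\[
\Big|\int_{\rho'<|z|\le\rho}\kappa(z)\frac{J_\ell(\varphi(x)-\varphi(x+z))}{|z|^{N+\varsigma\ell}}\,dz\Big|\le c\rho^{\ell(1-\varsigma)},
\]
where $c$ depends only on $N,\ell,\varsigma$ and upper bounds for $\|\kappa\|_\infty$, $\|\varphi\|_{C^2}$ and $|\nabla\varphi(x)|^{-1}$.
\end{Lemma}
\begin{proof}
Subtracting the odd function $J_\ell(-\nabla\varphi(x)\cdot z)$ from the numerator does not change the integral. Since $|J_\ell(\tau+\tau')-J_\ell(\tau)|\le c|\tau'|(|\tau|+|\tau'|)^{\ell-2}$, the new numerator is at most $c|z|^\ell(1+|\nabla\varphi(x)\cdot z/|z||^{\ell-2})$. The bracket is integrable over the unit sphere because $\ell-2>-1$.
\end{proof}

\subsection{Localization}\label{loc}
In this subsection and in Sections 3 and 4, (A1)--(A4) hold and $u$ is a locally bounded solution. After a translation and a dilation, which multiplies $b$ and $f$ by constants, we assume that $B_4\Subset\Omega$. We may also assume that
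\begin{equation}\label{order}
tq\ge sp .
\end{equation}
Indeed, if $tq<sp$, replace $(b,t,\beta)$ by $(b|x-y|^{sp-tq},\,sp/q,\,sp-tq)$. The kernel $K_u$ is unchanged, the new coefficient is bounded on $\Omega\times\Omega$ and satisfies (A4), and \eqref{gap} holds strictly. Outside $\Omega\times\Omega$ we shall use only integrals of $|K_u|$.

Constants $c$ may depend on the equation and on $u$, but not on centers, radii or indices. For a center $x_0\in\overline B_1$ and $0<r\le1$ we write $\cB_r=B_r(x_0)$ and
\begin{gather*}
\omega(r)=\osc_{\cB_r}u,\qquad g_r(\tau)=\frac{\tau^{p-1}}{r^{sp}}+b^-(\cB_r)\frac{\tau^{q-1}}{r^{tq}},\\
\omega_u(r)=\sup_{x_0\in\overline B_1}\omega(r),\qquad \zeta(r)=r^{sp+\beta-tq}\,\omega_u(r)^{q-p}.
\end{gather*}
If $p=q$, the last factor is $1$. By \eqref{order}, for $r\le\rho$ and $L\ge1$,
\begin{equation}\label{g}
g_\rho(\tau)\le(r/\rho)^{sp}g_r(\tau),\qquad L^{p-1}g_r(\tau)\le g_r(L\tau)\le L^{q-1}g_r(\tau).
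\end{equation}
By \eqref{tails}, there are constants $T_0$ and $F_0$, independent of $x_0$, such that
\[
\int_{\R^N\setminus\cB_1}|K_u(x,y)|\,dy\le T_0\quad(x\in\cB_{3/4}),\qquad \int_E(|f|+T_0)\,dx\le F_0|E|^{1/\gamma'}\quad(E\subset B_2).
\]

Suppose now that $\zeta$ is bounded on $(0,1]$. The first inequality in (A4) gives
\begin{equation}\label{intr}
b^+(\cB_r)\,\tau^{q-1}r^{-tq}\le c\,g_r(\tau)\quad\text{for }0\le\tau\le\omega(r).
\end{equation}
Applying this with radii decreasing to $\rho=|y-x_0|$, we obtain
\begin{equation}\label{far}
|K_u(x,y)|\le c\rho^{-N}g_\rho(|Du|)\le c\rho^{-N}g_\rho(\omega(\rho))
\end{equation}
for a.e.\ $(x,y)$ with $\rho<1$ and $|x-x_0|\le3\rho/4$.

\section{Oscillation estimates}
We begin with a scale invariant De Giorgi estimate. For $f=0$ it is close to the results of \cite{BOS}, and the first use of \eqref{dg} below follows an idea in \cite{Coz}.

\begin{Lemma}\label{osc}
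Suppose that $\zeta$ is bounded. There are $\theta\in(0,1)$ and $c$ with the following property. If $x_0\in\overline B_1$, $R\le1$, $H\ge\omega(R)$ and
\begin{equation}\label{hyp}
F_0R^{-N/\gamma}+\int_R^1g_\rho(\omega(\rho))\frac{d\rho}\rho\le g_R(H),
\end{equation}
then $\omega(r)\le c(r/R)^\theta H$ for $0<r\le R$. In particular, taking $R=1$, we have $\omega_u(r)\le cr^\theta$.
\end{Lemma}
\begin{proof}
We shall first fix $\delta\in(0,1/8)$. We then choose $\theta\in(0,1)$ so small that $4^{-\theta}\ge1-\delta/2$, $\theta(q-1)\le sp-N/\gamma$ and
\begin{equation}\label{theta}
\int_1^\infty\Big(1+\frac2\delta\big((16\xi)^\theta-1\big)\Big)^{q-1}\frac{d\xi}{\xi^{1+sp}}\le\frac2{sp}.
\end{equation}
The constants below do not depend on $\delta$ or $\theta$. Let $H'=(8/\delta)^{(q-1)/(p-1)}H$. We claim that $\omega(4^{-j}R)\le4^{-j\theta}H'$ for all $j\ge0$. Suppose that this holds up to $j$ and fails for $j+1$. Put $r=4^{-j}R$ and $\omega=\omega(r)$. Then
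\begin{equation}\label{grow}
\omega>\Big(\frac r{4R}\Big)^\theta H',\qquad \omega(\rho)\le\Big(\frac{16\rho}r\Big)^\theta\omega\quad\text{for }r\le\rho\le R .
\end{equation}
Let $M=\sup_{\cB_r}u$. Replacing $u$ by $-u$ if necessary, we assume that $u\le M-\omega/2$ on at least half of $\cB_{r/2}$.

\step{Step 1: Energy estimate.}
Let $\delta\omega/2\le k\le2\delta\omega$ and $w=(u-M+k)_+$. By \eqref{g}, \eqref{grow} and the choice of $H'$,
\[
g_r(k)\ge(R/r)^{sp-\theta(q-1)}(\delta/8)^{q-1}g_R(H')\ge(R/r)^{N/\gamma}g_R(H).
\]
Hence \eqref{hyp} gives
\begin{equation}\label{data}
F_0r^{-N/\gamma}+\int_R^1g_\rho(\omega(\rho))\frac{d\rho}\rho\le g_r(k).
\end{equation}
Let $x\in\cB_{3r/4}$ with $w(x)>0$. For a.e.\ $y$ with $u(y)>u(x)$ and $\rho=|y-x_0|\in(r,R)$,
\[
|Du|\le k+\omega(\rho)-\omega\le k\Big(1+\frac2\delta\big((16\rho/r)^\theta-1\big)\Big).
\]
So \eqref{far}, \eqref{g}, \eqref{theta} and \eqref{data} bound the integral of $|K_u(x,y)|$ over $\{y\notin\cB_r:u(y)>u(x)\}$ by $cg_r(k)+T_0$.

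Let $r/4\le\rho<\rho'\le3r/4$. We apply Lemma \ref{cacc} on $\cB_r$ with a cutoff $\psi$ equal to $1$ on $\cB_\rho$ and supported in $\cB_{\rho'}$. The terms containing $D\psi$ vanish unless $x$ or $y$ lies in $E=\cB_{\rho'}\cap\{w>0\}$. Using $w\le k$ on $\cB_r$, \eqref{intr} and \eqref{data}, we find
\begin{equation}\label{dg}
r^{-N}\iint_{\cB_\rho\times\cB_\rho}|K_u||Dw|\le c\,k\,g_r(k)\Big(\frac r{\rho'-\rho}\Big)^q\Big(\frac{|E|}{r^N}\Big)^{1/\gamma'}.
\end{equation}

\step{Step 2: Smallness in measure.}
Take $k=2\delta\omega$, $\rho=r/2$ and $\rho'=3r/4$. If $x,y\in\cB_{r/2}$, $u(x)>M-\delta\omega$ and $u(y)\le M-\omega/2$, then $Dw\ge\delta\omega$ and $|K_u|\ge c^{-1}r^{-N}g_r(\omega/4)$. Therefore
\[
Y_0:=r^{-N}|\cB_{r/2}\cap\{u>M-\delta\omega\}|\le c\,\frac{g_r(2\delta\omega)}{g_r(\omega/4)}\le c\delta^{p-1}.
\]

\step{Step 3: Iteration.}
Set $k_i=(1+2^{-i})\delta\omega/2$, $\rho_i=(1+2^{-i})r/4$ and
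\[
w_i=\frac{(u-M+k_i)_+}{\delta\omega},\qquad Y_i=r^{-N}|\cB_{\rho_i}\cap\{w_i>0\}|.
\]
Let $(\varsigma,\ell)$ be $(s,p)$ or $(t,q)$, according to whether the first or the second summand of $g_r(\delta\omega)$ is the larger. Keeping only the corresponding part of $K_u$ in \eqref{dg}, and using $w_i\le1$ on $\cB_r$, we get
\[
r^{\varsigma\ell-N}[w_i]^\ell_{W^{\varsigma,\ell}(\cB_{\rho_{i+1}})}+r^{-N}\|w_i\|^\ell_{L^\ell(\cB_{\rho_{i+1}})}\le c2^{iq}Y_i^{1/\gamma'}.
\]
Since $\varsigma\ell\ge sp>N/\gamma$, the space $W^{\varsigma,\ell}$ embeds into $L^{\chi\ell}$ for some $\chi>\gamma'$. Also $w_i\ge2^{-i-2}$ where $w_{i+1}>0$. Hence $Y_{i+1}\le cC^iY_i^{\chi/\gamma'}$.

We now fix $\delta$ so small that Step 2 implies $Y_i\to0$. Then $u\le M-\delta\omega/2$ on $\cB_{r/4}$. Thus $\omega(r/4)\le(1-\delta/2)\omega\le4^{-(j+1)\theta}H'$, a contradiction.
\end{proof}

For $sp>N$ we test with truncations of $u$, as is customary for equations with measure data.

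\begin{Lemma}\label{flux}
Let $sp>N$.
\begin{itemize}
\item[(a)] Without any restriction on $q$, $t$ or $\beta$, we have $u\in C^{0,\sigma}_{\rm loc}(\Omega)$.
\item[(b)] If equality holds in \eqref{gap}, then $\omega_u(r)=o(r^\sigma)$ as $r\to0$.
\end{itemize}
\end{Lemma}
\begin{proof}
\textbf{Step 1: The flux bound.}
Let $T:\R\to[0,1]$ be Lipschitz and nondecreasing, and let $\eta\in C^\infty_c(\Omega)$ with $0\le\eta\le1$. Test with $\eta T(u)$, and for $u(x)\ge u(y)$ write $D(\eta T(u))=\eta(x)DT(u)+T(u(y))D\eta$. This gives
\begin{equation}\label{F}
\iint\min\{\eta(x),\eta(y)\}|K_u||DT(u)|\le\iint\min\{T(u(x)),T(u(y))\}|K_u||D\eta|+\int|f|\eta\,dx .
\end{equation}
Fix $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. By H\"older's inequality and \eqref{tails}, $\iint|K_u||D\eta|<\infty$. Hence there is $C_0$, independent of $T$, with
\begin{equation}\label{F0}
\iint_{B_2\times B_2}|K_u||DT(u)|\le C_0 .
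\end{equation}
Denote $T_{m,S}(\tau)=\min\{(\tau-m)_+/S,1\}$. The choice $m=\inf_{\cB_r}u$, $S=\omega(r)$ yields
\[
\iint_{\cB_r\times\cB_r}|K_u||Du|\le C_0\,\omega(r).
\]
Morrey's inequality $\omega(r)^pr^{N-sp}\le c[u]^p_{W^{s,p}(\cB_r)}$ now gives $\omega(r)\le cr^\sigma$, which proves (a). Since $tq\ge sp>N$, Morrey's inequality also applies to $W^{t,q}$, and we get
\begin{equation}\label{gN}
g_r(\omega(r))\le cr^{-N}.
\end{equation}

\step{Step 2: Both signs occur at every larger scale.}
Suppose that equality holds in \eqref{gap}. Then $\zeta$ is bounded by (a), and
\begin{equation}\label{sig}
\sigma(p-1)=sp-N,\qquad\sigma(q-1)=tq-\beta-N .
\end{equation}
Fix $\varepsilon>0$ and assume that $\omega(r)\ge\varepsilon r^\sigma$ for some center $x_0$ and some $r\le1$. We must bound $r$ from below. Constants may now depend on $\varepsilon$, and we normalize $u(x_0)=0$. By \eqref{gN} and \eqref{sig}, $b^-(\cB_r)\le cr^\beta$. So (A4) gives $b^+(\cB_\rho)\le c\rho^\beta$ for $r\le\rho\le1$.

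Let $\kappa\in(0,1/4)$ and $r/\kappa\le\rho\le1$. We use \eqref{F} with $T=T_{m,\omega(r)}$, where $m=\inf_{\cB_r}u$, and with a standard cutoff $\eta$ equal to $1$ on $\cB_{\kappa\rho}$ and supported in $\cB_{2\kappa\rho}$. By Morrey's inequality, the left-hand side is at least $c^{-1}\varepsilon^{p-1}$. By \eqref{far} and \eqref{gN}, the term with $f$ and the pairs with one point outside $\cB_\rho$ contribute at most $c\kappa^{N/\gamma'}$. We fix $\kappa$ so that this is at most half of the lower bound.

The remaining pairs form the set $\mathcal Q=(\cB_\rho\cap\{u>m\})^2$. Put $S=\sup_{\cB_\rho}u-m$. Using $T_{m,S}$ in \eqref{F0} we get $\iint_{\mathcal Q}|K_u||Du|\le C_0S$. H\"older's inequality and \eqref{sig} then yield
\[
\frac1c\le\iint_{\mathcal Q}|K_u||D\eta|\le cS^{1/p'}\rho^{(N-sp)/p}+cS^{1/q'}\rho^{(\beta+N-tq)/q}=c\Big(\frac S{\rho^\sigma}\Big)^{1/p'}+c\Big(\frac S{\rho^\sigma}\Big)^{1/q'}.
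\]
Hence $S\ge\rho^\sigma/c$, whereas $|m|\le cr^\sigma$. The same argument applies to $-u$. So there is $L=L(\varepsilon)$ such that
\[
\sup_{\cB_\rho}u\ge2\rho^\sigma/L\quad\text{and}\quad\inf_{\cB_\rho}u\le-2\rho^\sigma/L\qquad\text{for }Lr\le\rho\le1/2 .
\]

\step{Step 3: Counting scales.}
For such $\rho$, let $E^\pm_\rho=\cB_{2\rho}\cap\{\pm u\ge\rho^\sigma/L\}$. Since $u\in C^{0,\sigma}(\overline B_2)$ and $u(x_0)=0$, these sets have measure at least $\rho^N/c$ and do not meet $\cB_{\rho/c}$. For $T=T_{0,r^\sigma/L}$ we have $DT(u)=1$ on $E^+_\rho\times E^-_\rho$. This set therefore contributes at least
\[
c^{-1}\rho^{2N}\rho^{\sigma(p-1)-N-sp}=c^{-1}
\]
to \eqref{F0}. These sets are disjoint when $\rho$ runs through a geometric sequence with a large fixed ratio. Thus $\log(1/r)\le c(\varepsilon)$, which proves (b).
\end{proof}

\section{The H\"older continuity}
We first describe the equations that arise as blow-up limits. Let $\lambda\in[0,1]$, and let $A_0,b_0$ be even measurable functions on $\R^N$ with
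\[
\lambda/\Lambda\le A_0\le\Lambda\lambda,\qquad(1-\lambda)/\Lambda\le b_0\le\Lambda(1-\lambda).
\]
The kernel
\[
\mathcal K(z,\tau)=A_0(z)\frac{J_p(\tau)}{|z|^{N+sp}}+b_0(z)\frac{J_q(\tau)}{|z|^{N+tq}}
\]
is even in $z$, and odd and strictly increasing in $\tau$.

\begin{Lemma}\label{liou}
Let $0<\alpha<1$ with $\alpha(p-1)<sp$, and assume that $\lambda=1$ or $\alpha(q-1)<tq$. Let $v\in C(\R^N)$ and $\varkappa\ge0$ satisfy
\begin{equation}\label{mod}
v(x)-v(y)\le(|x-y|+\varkappa)^\alpha\quad\text{for all }x,y\in\R^N.
\end{equation}
Suppose that $\mathcal K(x-y,Dv)Dv\in L^1_{\rm loc}(\R^{2N})$ and that $\iint\mathcal K(x-y,Dv)D\phi=0$ for all $\phi\in C_c^\infty(\R^N)$. Then $v(e)-v(0)<(|e|+\varkappa)^\alpha$ for every $e\ne0$.
\end{Lemma}
\begin{proof}
Suppose that equality holds for some $e\ne0$. By \eqref{mod} and dominated convergence,
\[
I_\rho(x)=\int_{|z|>\rho}\mathcal K(z,v(x)-v(x+z))\,dz
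\]
is continuous in $x$ for each $\rho>0$. Let $\varphi(x)=v(0)+(|x|+\varkappa)^\alpha+|x-e|^2$. Then $v-\varphi\le-|x-e|^2$, with equality at $e$. For small $\rho$, the function $\varphi$ is smooth on $B_{3\rho}(e)$ and $|\nabla\varphi|$ is bounded below there.

For $0<\varepsilon<\rho^2$, the function $\phi=(v-\varphi+\varepsilon)_+$ is supported in $\overline{B_{\sqrt\varepsilon}(e)}$, is not identically zero, and has finite energy. By mollification it may be used as a test function. Since $\phi$ is a nondecreasing function of $v-\varphi$, we have $\mathcal K(x-y,Dv)D\phi\ge\mathcal K(x-y,D\varphi)D\phi$. We use this for $|x-y|\le\rho$. Antisymmetry and Lemma \ref{pv} give
\[
0\ge\iint_{|x-y|\le\rho}\mathcal K(x-y,D\varphi)D\phi+2\int\phi I_\rho\,dx\ge2\int\phi\,(I_\rho-o_\rho)\,dx,
\]
where $o_\rho=c(\rho^{p(1-s)}+\rho^{q(1-t)})$. Dividing by $\int\phi\,dx$ and letting $\varepsilon\to0$, we obtain $I_\rho(e)\le o_\rho$. The function $-v(e-\cdot)$ satisfies the same hypotheses, and for it the conclusion reads $-I_\rho(0)\le o_\rho$. Hence
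\[
\int_{|z|>\rho}\big[\mathcal K(z,v(e)-v(e+z))-\mathcal K(z,v(0)-v(z))\big]dz\le2o_\rho .
\]
The integrand is nonnegative, because $v(e+z)-v(z)\le v(e)-v(0)$ by \eqref{mod}. Letting $\rho\to0$, we see that it vanishes a.e. Thus $v(e+z)-v(z)=(|e|+\varkappa)^\alpha$ for all $z$. Then $v(ne)$ grows linearly in $n$, which contradicts \eqref{mod}.
\end{proof}

\begin{Lemma}\label{blow}
Suppose that $\zeta(r)\to0$ as $r\to0$. Let $\alpha\in(0,1)$ with $\alpha\le\Theta$, and assume one of the following:
\[
\text{\rm(i)}\ \ \alpha(q-1)<tq;\qquad\qquad\text{\rm(ii)}\ \ r^{sp-tq}\omega_u(r)^{q-p}\to0\ \text{ as }r\to0.
\]
Then $u\in C^{0,\alpha}(B_{1/2})$.
\end{Lemma}
\begin{proof}
\textbf{Step 1: Choice of the scales.}
By Lemma \ref{osc}, $\omega_u(r)\to0$ and $u$ is continuous on $\overline B_1$. Let $d(x)=1-|x|$. It suffices to bound
\[
M(\varepsilon)=\max_{x,y\in\overline B_1}\min\{d(x),d(y)\}^\alpha\frac{u(x)-u(y)}{(|x-y|+\varepsilon)^\alpha}
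\]
independently of $\varepsilon\in(0,1)$. Suppose instead that $M_k=M(\varepsilon_k)\to\infty$. Let $(x_k,y_k)$ be a maximizing pair, and set
\[
d_k=\min\{d(x_k),d(y_k)\},\qquad r_k=|x_k-y_k|+\varepsilon_k,\qquad H_k=u(x_k)-u(y_k)=M_k(r_k/d_k)^\alpha .
\]
Since $u$ is bounded, $r_k/d_k\to0$. Moreover $M_kr_k^\alpha\le H_k\le\omega_u(r_k)$. As $\alpha\le\Theta$,
\begin{equation}\label{rhs}
r_k^{-N/\gamma}\le M_k^{1-p}H_k^{p-1}r_k^{-sp}.
\end{equation}
Define
\[
v_k(x)=\frac{u(y_k+r_kx)-u(y_k)}{H_k},\qquad e_k=\frac{x_k-y_k}{r_k}.
\]
Then $v_k(0)=0$ and $v_k(e_k)=1$. By maximality,
\begin{equation}\label{modk}
v_k(x)-v_k(y)\le\Big(1-\frac{Rr_k}{d_k}\Big)^{-\alpha}(|x-y|+1-|e_k|)^\alpha\quad\text{for }x,y\in B_R,\ R<d_k/r_k .
\end{equation}

\step{Step 2: Compactness.}
Let $k$ be large, and take any center $x_0\in B_{d_k/4}(y_k)$. Then
\[
\omega(\rho)\le6(\rho/r_k)^\alpha H_k\quad\text{for }r_k\le\rho\le1 .
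\]
For $\rho\le d_k/4$ this follows from \eqref{modk}. For larger $\rho$ it holds because the right-hand side exceeds $M_k$. Consequently
\begin{equation}\label{decay}
g_\rho(\omega(\rho))\le c(r_k/\rho)^\nu g_{r_k}(H_k)\quad\text{for }r_k\le\rho\le1,
\end{equation}
with some $\nu>0$. In case (i) we take $\nu=\min\{sp-\alpha(p-1),\,tq-\alpha(q-1)\}$. In case (ii) we have $g_\rho(\omega(\rho))\le c\,\omega(\rho)^{p-1}\rho^{-sp}$, and we take $\nu=sp-\alpha(p-1)$.

By \eqref{rhs} and \eqref{decay}, Lemma \ref{osc} applies at all these centers with $R=r_k$ and $H=cH_k$. So the functions $v_k$ are locally equi-H\"older continuous. Along a subsequence, $v_k\to v$ locally uniformly in $\R^N$, $e_k\to e$, and $u(y_k)\to w_0$. We have $v(0)=0$ and $v(e)=1$, so $e\ne0$. By \eqref{modk}, $v$ satisfies \eqref{mod} with $\varkappa=1-|e|$, and equality holds at $(e,0)$.

\step{Step 3: The limit coefficients.}
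From now on the center is $y_k$. Put $G_k=g_{r_k}(H_k)$, $\lambda_k=H_k^{p-1}r_k^{-sp}/G_k$ and
\[
A_k(x,y)=\lambda_kA(y_k+r_kx,y_k+r_ky),\qquad b_k(x,y)=\frac{H_k^{q-1}}{r_k^{tq}G_k}\,b(y_k+r_kx,y_k+r_ky).
\]
Then $v_k$ solves the equation with coefficients $A_k,b_k$ and right-hand side $f_k=f(y_k+r_k\cdot)/G_k$. By \eqref{rhs}, $G_k\to\infty$ and $f_k\to0$ in $L^1_{\rm loc}$.

Note that $H_k^{q-1}r_k^{\beta-tq}/G_k\le\zeta(r_k)$. For fixed $R\ge1$ and large $k$, (A4) therefore gives, on $B_R\times B_R$,
\begin{gather*}
b_k\le\Lambda\big(1-\lambda_k+R^\beta\zeta(r_k)\big),\qquad1-\lambda_k\le\Lambda\big(b_k+R^\beta\zeta(r_k)\big),\\
\mathcal O(b_k;B_R)\le\varepsilon\,b_k^+(B_R)+C_\varepsilon R^\beta\zeta(r_k).
\end{gather*}
Since $\varepsilon$ is arbitrary, $\mathcal O(b_k;B_R)\to0$. Next, $\sup_{B_{2Rr_k}(y_k)}|u-w_0|\to0$, so (A2) and (A3) give $\mathcal O(A_k;B_R)\to0$.

Along a further subsequence, $\lambda_k\to\lambda$, and $A_k$, $b_k$ converge weakly$^*$ in $L^\infty(B_R\times B_R)$ for every $R$. The limits are symmetric and invariant under $(x,y)\mapsto(x+h,y+h)$. So they have the form $A_0(x-y)$ and $b_0(x-y)$, with $A_0,b_0$ as described before Lemma \ref{liou}. In case (ii), $1-\lambda_k\le\Lambda H_k^{q-p}r_k^{sp-tq}\to0$, so $\lambda=1$.

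\step{Step 4: The limit equation.}
Let $K_k$ be the kernel of $v_k$. By \eqref{far} and \eqref{decay},
\begin{equation}\label{tailk}
\int_{|y|>R}|K_k(x,y)|\,dy\le cR^{-\nu}+T_0/G_k\quad\text{for }|x|\le R/2,\ 1\le R\le1/r_k .
\end{equation}
Lemma \ref{cacc} on $B_{2R}$, at the level $\inf_{B_{2R}}v_k$, now gives $\iint_{B_R\times B_R}|K_k||Dv_k|\le c(R)$.

On $(B_R\times B_R)\cap\{|x-y|>\rho\}$ we can pass to the limit in both the energy and the weak formulation, since $v_k$ converges uniformly and the coefficients converge weakly$^*$. In particular $\mathcal K(x-y,Dv)Dv\in L^1_{\rm loc}(\R^{2N})$. For $\phi\in C_c^\infty(B_{R/2})$, H\"older's inequality gives
\[
\iint_{(B_R\times B_R)\cap\{|x-y|\le\rho\}}|K_k||D\phi|\le c(R,\phi)(\rho^{1-s}+\rho^{1-t}).
\]
The pairs outside $B_R\times B_R$ are controlled by \eqref{tailk}. Letting $k\to\infty$, then $\rho\to0$, then $R\to\infty$, we obtain $\iint\mathcal K(x-y,Dv)D\phi=0$. This contradicts Lemma \ref{liou}.
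\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
The last assertion is Lemma \ref{bdd}. For the rest we localize as in Section \ref{loc}, and first check that $\zeta(r)\to0$.

We have $\omega_u(r)\le cr^\sigma$: by boundedness if $sp\le N$, and by Lemma \ref{flux}(a) if $sp>N$. Hence $\zeta(r)\le cr^{sp+\beta+\sigma(q-p)-tq}$, which settles the case of strict inequality in \eqref{gap}. In the case of equality, $q>p$ and $\zeta(r)=(\omega_u(r)/r^\sigma)^{q-p}$ is bounded. It tends to $0$ by Lemma \ref{osc} if $sp\le N$, and by Lemma \ref{flux}(b) if $sp>N$.

Let $\alpha\in(0,1)$ with $\alpha\le\Theta$. If $\alpha<\alpha_1:=tq/(q-1)$, Lemma \ref{blow}(i) gives $u\in C^{0,\alpha}_{\rm loc}(\Omega)$. If $\alpha\ge\alpha_1$, the case just treated gives $u\in C^{0,\alpha'}_{\rm loc}(\Omega)$ for all $\alpha'<\alpha_1$. Moreover,
\[
sp-tq+\alpha_1(q-p)=sp-\alpha_1(p-1)\ge sp-\Theta(p-1)>0 .
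\]
Taking $\alpha'$ close to $\alpha_1$, we see that condition (ii) of Lemma \ref{blow} holds. The proof is complete.
\end{proof}

\begin{Remark}
Condition \eqref{gap} served only to show that $\zeta(r)\to0$. The conclusion therefore also holds for any solution known to lie in $C^{0,\sigma_1}_{\rm loc}(\Omega)$ with $tq<sp+\beta+\sigma_1(q-p)$. Compare \cite[Theorem 1.4]{BCM} for the local case.
\end{Remark}

\section{The counterexamples}
The geometry in the first proof, in which regions where $b>0$ touch along a Cantor set, comes from \cite{FMM,BDS,Bal}. In \cite{Bal} it yields an energy gap. Here we use it to bound the regularity of the minimizer.

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
If $\beta=0$, we replace it by a small positive number. Put $\sigma_*=(tq-\beta-N)/(q-1)$.

\step{Step 1: The general scheme.}
Let $G_i$ be disjoint open subsets of a ball. For $M\ge1$ define
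\[
d(x,y)=\sup_i\min\{\dist(x,\R^N\setminus G_i),\dist(y,\R^N\setminus G_i)\},\qquad b=Md^\beta .
\]
Since $d$ is symmetric, bounded and Lipschitz, $b$ has all the required properties, with $\Lambda$ depending on $M$.

Suppose that $\Phi\in W^{s,p}(\R^N)$ has compact support, satisfies $|\Phi|\le1$, and is constant on each $G_i$. Then $\mathcal E(\Phi;\R^N)$ does not depend on $M$. By truncation and the direct method, $\mathcal E(\cdot;\R^N)$ has a minimizer $u$ with $|u|\le1$ among the functions equal to $\Phi$ outside $\Omega$. It is a local weak solution with $a\equiv1$ and $f=0$. It satisfies $\iint b|Du|^qd\mu_2\le c$ with $c$ independent of $M$.

Call a pair of balls $(P,P')$ a \emph{link of size $r$} if their radii and the diameter of $P\cup P'$ are comparable to $r$, and $2P$, $2P'$ lie in the same $G_i$. Then $b\ge Mr^\beta/c$ on $P\times P'$, and Jensen's inequality gives
\[
|(u)_P-(u)_{P'}|^q\le cM^{-1}r^{tq-\beta-N}\iint_{P\times P'}b|Du|^qd\mu_2 .
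\]
For links of sizes $r_j$ with disjoint products $P_j\times P_j'$, and weights $m_j\ge0$, H\"older's inequality yields
\begin{equation}\label{link}
\sum_jm_j|(u)_{P_j}-(u)_{P_j'}|\le cM^{-1/q}\Big(\sum_jm_j^{q'}r_j^{\sigma_*}\Big)^{1/q'}.
\end{equation}

We verify $\Phi\in W^{s,p}$ by the following criterion. Let $S$ be compact, let $\delta_S=\dist(\cdot,S)$, and suppose that $|\{\delta_S<\rho\}|\le c\rho^{N-\sd}$ for $\rho\le1$. Let $0\le\vartheta<s$. Suppose that $\Phi$ is bounded with compact support, that $|D\Phi|\le c|x-y|^\vartheta$, and that $\Phi$ is locally Lipschitz off $S$ with $|\nabla\Phi|\le c\delta_S^{\vartheta-1}$. Splitting the inner integral at $|x-y|=\delta_S(x)/2$, we get
\begin{equation}\label{crit}
[\Phi]^p_{W^{s,p}(\R^N)}\le c\int_{\operatorname{supp}\Phi}\delta_S^{(\vartheta-s)p}dx<\infty\quad\text{if }(s-\vartheta)p<N-\sd .
\end{equation}

For $0<\varrho<1/2$, let $\mathcal C\subset[0,1]$ be the symmetric Cantor set whose $n$th generation consists of $2^n$ intervals of length $\varrho^n$.

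\step{Step 2: The case $sp<N$.}
Choose $\sd$ with $\max\{0,N+\beta-tq\}<\sd<N-sp$, and let $\varrho=2^{-N/\sd}$. The set $S=\mathcal C^N$ has dimension $\sd$. Its $n$th generation consists of $\varrho^{-n\sd}$ cubes $Q$ of side $\varrho^n$. Each of them has mass $\varrho^{n\sd}$ for the natural probability measure $\mathfrak m$ on $S$.

The open central cubes of side $(1-2\varrho)\varrho^n$ of all these $Q$, over all generations, are pairwise disjoint. In each one choose two balls $P_Q^\pm$ of radius $c_1\varrho^n$, with $c_1$ small and fixed, such that the balls $3P^\pm_Q$ are disjoint and contained in it. Let $\eta_Q^\pm$ be standard cutoffs equal to $1$ on $2P_Q^\pm$ and supported in $3P_Q^\pm$. With $Q_0=[0,1]^N$, set
\[
G_\pm=\bigcup_Q2P^\pm_Q,\qquad\Phi=\sum_Q(\eta_Q^+-\eta_Q^-),\qquad\Omega=(-1,2)^N\setminus\big(\overline{P^+_{Q_0}}\cup\overline{P^-_{Q_0}}\big).
\]
By \eqref{crit} with $\vartheta=0$, $\Phi\in W^{s,p}(\R^N)$.

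We link $P_Q^\pm$ to the ball of the same sign in the parent of $Q$, with weight $\mathfrak m(Q)$. The last sum in \eqref{link} is then comparable to $\sum_n\varrho^{n(\sd+tq-\beta-N)/(q-1)}$, which is finite. Let $Q_n(x)$ be the cube of generation $n$ containing $x\in S$. For large $M$ we obtain
\[
\int_S\sum_\pm\sum_{n\ge1}\big|(u)_{P^\pm_{Q_n(x)}}-(u)_{P^\pm_{Q_{n-1}(x)}}\big|\,d\mathfrak m(x)\le\frac14 .
\]
So the integrand is at most $1/2$ on a set of $\mathfrak m$-measure at least $1/2$, and this set has dimension $\sd$. Recall that $u=\pm1$ on $P^\pm_{Q_0}$. For $x$ in this set we have $\pm(u)_{P^\pm_{Q_n(x)}}\ge1/2$ for all $n$. Hence $u$ has an essential discontinuity at $x$.

\step{Step 3: The case $sp\ge N$.}
Now the hypothesis reads $\sigma_*>\sigma$, and also $\sigma<s$. Choose $\sd$ with $\sigma<\sd<\min\{\alpha,s,\sigma_*\}$, and let $\varrho=2^{-1/\sd}$. Write $x=(x_1,x')$ and $S=\mathcal C\times\{0\}$. Let $I$ run through the bounded gaps of $\mathcal C$ and the two intervals $I_-=(-2,0)$, $I_+=(1,3)$. Let $\mathfrak c\in C^{0,\sd}(\R)$ be the Cantor function, and let $\eta\in C_c^\infty(\R^N)$ be a cutoff equal to $1$ on $B_4$. Set
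\[
G_I=\{x:|x'|<\dist(x_1,\R\setminus I)\},\qquad\Phi=\eta\Phi_0,\qquad\Phi_0(x)=\frac12\int_{-1}^1\mathfrak c(x_1+\tau|x'|)\,d\tau .
\]
Then $\Phi_0\in C^{0,\sd}(\R^N)$, and $\Phi_0$ is locally constant where $|x'|<\dist(x_1,\mathcal C)$. Elsewhere $\delta_S\le\sqrt2|x'|$, and differentiating the mean of $\mathfrak c$ over $[x_1-|x'|,x_1+|x'|]$ gives $|\nabla\Phi_0|\le c|x'|^{\sd-1}$. The inequality $\sd>\sigma$ is equivalent to $(s-\sd)p<N-\sd$. So \eqref{crit} applies with $\vartheta=\sd$.

For $I=(z-L,z+L)$ and $j\in\mathbb Z$, let $P_{I,j}$ be the ball of radius $2^{-|j|}L/8$ centered at $\big(z+\operatorname{sgn}(j)(1-2^{-|j|})L,\,0\big)$. These balls are disjoint, consecutive ones form links, and they converge to the endpoints of $I$. Take
\[
\Omega=B_5\setminus\big(\overline{P_{I_-,0}}\cup\overline{P_{I_+,0}}\big),
\]
so that $u=0$ on $P_{I_-,0}$ and $u=1$ on $P_{I_+,0}$. Since $\sigma_*>\sd$, we have $\sum_{I,j}(2^{-|j|}|I|)^{\sigma_*}<\infty$. By \eqref{link} with unit weights, for large $M$,
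\[
\sum_{I,j}|(u)_{P_{I,j}}-(u)_{P_{I,j+1}}|\le\frac12 .
\]
Suppose that $u\in C^{0,\alpha}_{\rm loc}(\Omega)$. We travel along the $x_1$-axis from $P_{I_-,0}$ to $P_{I_+,0}$. We cross the $2^n$ intervals of generation $n$ by H\"older continuity, and the gaps between them along the chains of balls. This gives $1\le\frac12+c2^n\varrho^{n\alpha}$. Since $\alpha>\sd$, it is false for large $n$.
\end{proof}

In the second example we prescribe the solution and then construct the coefficient. For local equations with continuous coefficients, solutions that are not Lipschitz were given in \cite{JMS}.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Let $\eta\in C_c^\infty(B_{1/2})$ be a radial cutoff equal to $1$ near $0$, and let
\[
u(x)=\eta(x)\,x_1|x|^{\alpha-1}\log(1/|x|).
\]
Then $u$ is odd and lies in $C^{0,\alpha'}(\R^N)$ for all $\alpha'<\alpha$, but it is not $C^{0,\alpha}$ near $0$. As $\alpha>s$, we have $u\in W^{s,p}(\R^N)$.

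\step{Step 1: Size of $h=\mathcal L_{1,0}u$.}
Let $u_r(z)=u(rz)/(r^\alpha\log(1/r))$. As $r\to0$, we have $|u_r(z)|\le c(1+|z|)^\alpha$, and $u_r\to U=z_1|z|^{\alpha-1}$ in $C^2_{\rm loc}(\R^N\setminus\{0\})$. The gradient of $U$ does not vanish. By Lemma \ref{pv}, $h$ is continuous and odd in a punctured neighborhood of $0$. By scaling,
\[
h(rz)=r^{\alpha(p-1)-sp}\log^{p-1}(1/r)\,\mathcal L_{1,0}u_r(z)\quad\text{for }|z|=1 .
\]

If $sp>p-1$, then $U$ is linear. Lemma \ref{pv} and dominated convergence give $\mathcal L_{1,0}u_r\to0$ uniformly on the unit sphere.

If $sp\le p-1$, then $\alpha(p-1)=sp$, and $\mathcal L_{1,0}u_r$ is uniformly bounded on the sphere. To see this, subtract from the integrand on $\{|y|>2\}$ the odd function $J_p(-u_r(y))|y|^{-N-sp}$. What remains there is at most $c|y|^{-N-sp}(|y|^{\alpha(p-2)_+}+|y|^{sp-1})$, which is integrable.

Thus, for large $n$,
\begin{equation}\label{h}
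|h(x)|\le\epsilon_nn^{p-1}2^{n(sp-\alpha(p-1))}\quad\text{if }2^{-n-1}\le|x|\le2^{-n+1}.
\end{equation}
Here $\epsilon_n\to0$ in the first case, and $\epsilon_n$ is bounded in the second. In particular $h$ is integrable near $0$.

\step{Step 2: The coefficient.}
For $n\ge n_0$, let $\chi_n\ge0$ be continuous radial functions supported in the annuli of \eqref{h}, with $\sum_n\chi_n=1$ on $\Omega\setminus\{0\}$, where $\Omega=B_{2^{-n_0}}$. Since $h$ is odd, $\int h\chi_n\,dx=0$. Let $Z$ be continuous with integral $1$ and support in the ball of radius $1/4$ about $(1,0,\dots,0)$. Put $Z_m(y)=2^{mN}Z(2^my)$. For a large fixed $m_0$, let $\mathcal M_n=\{n-m_0\}$ in the first case, and $\mathcal M_n=\{m:n/2\le m\le n-m_0\}$ in the second. Define
\begin{gather*}
W(x,y)=\frac12\sum_{n\ge n_0}\frac1{\#\mathcal M_n}\sum_{m\in\mathcal M_n}h(x)\chi_n(x)Z_m(y),\\
a(x,y)=1-\frac{W(x,y)-W(y,x)}{J_p(Du)}\,|x-y|^{N+sp},
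\end{gather*}
where the quotient is $0$ if its numerator is $0$.

If $m_0$ and $n_0$ are large, then on the support of the term with indices $(n,m)$ we have $u(y)-u(x)\ge m2^{-m\alpha}/c$ and $|x-y|\le c2^{-m}$. By \eqref{h}, the contribution of this term to $a$ is a continuous function bounded by
\[
c\,\frac{\epsilon_n}{\#\mathcal M_n}\,2^{(n-m)(sp-\alpha(p-1))}.
\]
In both cases this tends to $0$ as $n\to\infty$. The supports have bounded overlap. So for large $n_0$ the function $a-1$ is symmetric, continuous, compactly supported and bounded by $1/2$.

\step{Step 3: The equation.}
For $\phi\in C_c^\infty(\Omega\setminus\{0\})$, using $\int Z_m\,dy=1$ and $\int h\chi_n\,dx=0$, we get
\[
\iint aJ_p(Du)D\phi\,d\mu_1=\int h\phi\,dx-2\iint W(x,y)(\phi(x)-\phi(y))\,dx\,dy=0 .
\]
To remove the origin, let $\phi\in C_c^\infty(\Omega)$ and $\eta_\rho=\eta(\cdot/\rho)$. Choose $\alpha'\in(0,\alpha)$ with $\alpha'(p-1)>sp-1$. Then
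\[
\iint|Du|^{p-1}|D(\phi\eta_\rho)|\,d\mu_1\le c\rho^N\int_{\R^N}\frac{\min\{1,|z|/\rho\}}{|z|^{N+sp-\alpha'(p-1)}}\,dz\le c\rho^{N+\alpha'(p-1)-sp},
\]
which tends to $0$ with $\rho$. So the equation holds for all $\phi\in C_c^\infty(\Omega)$, and by mollification for all test functions.
\end{proof}

\appendix
\section{Boundedness results}
The following lemma is a routine extension of results in \cite{BOS} and \cite[Lemma A.1]{BKK}.

\begin{Lemma}\label{bdd}
Assume (A1) and $q\le p^*_s$. Then every local weak solution of \eqref{P} is locally bounded.
\end{Lemma}
\begin{proof}
Let $m=p^*_s$ if $sp<N$. Otherwise take any finite $m>\max\{q,p\gamma'\}$. In both cases $m\ge q$, $m>p\gamma'$, and $u\in L^m_{\rm loc}(\Omega)$ by Sobolev's embedding. The function $\psi^qw$ in Lemma \ref{cacc} therefore has finite energy. Testing with $\min\{\psi^qw,j\}$ and letting $j\to\infty$, we see that this lemma remains valid.

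We may assume that $B_2\Subset\Omega$. For $k\ge1$ set
\[
\rho_i=1+2^{-i},\qquad w_i=\big(u-(2-2^{-i})k\big)_+,\qquad Y_i=\int_{B_{\rho_i}}w_i^m\,dx .
\]
Since $w_i\ge2^{-i-1}$ where $w_{i+1}>0$, we have
\[
|B_{\rho_i}\cap\{w_{i+1}>0\}|+\int_{B_{\rho_i}}(w_{i+1}+w_{i+1}^p+w_{i+1}^q)\,dx\le cC^iY_i .
\]
As $m'<\gamma$, H\"older's inequality then gives $\int_{B_{\rho_i}}|f|w_{i+1}\,dx\le cC^iY_i^{1/\gamma'}$.

Apply Lemma \ref{cacc} to $w_{i+1}$ on $B_{\rho_i}$, with $\psi=1$ on $B_{\rho_{i+1}}$ and $\psi$ supported in $B_{(\rho_i+\rho_{i+1})/2}$. In the tail term $0<u(x)<u(y)$, so $|Du|\le|u(y)|$. By \eqref{tails}, the inner integral is at most $cC^i$. Sobolev's inequality now yields
\[
Y_{i+1}^{p/m}\le cC^i\big(Y_i+Y_i^{1/\gamma'}\big),
\]
with constants independent of $k$. Since $m>p\gamma'$, and $Y_0\to0$ as $k\to\infty$, we have $Y_i\to0$ for large $k$. Thus $u\le2k$ on $B_1$. The same argument applies to $-u$.
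\end{proof}

\end{document}
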